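\documentclass[reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}[1]{\,\mathrm{e}^{#1}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\bbB}{\mathbb{B}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\caC}{\mathcal{C}}
\newcommand{\caD}{\mathcal{D}}
\newcommand{\caE}{\mathcal{E}}
\newcommand{\caP}{\mathcal{P}}
\newcommand{\caS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Spectral gap for gases with stable interactions]
{Spectral gap of the Glauber dynamics for continuum gases with stable interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Glauber dynamics of a continuum gas at small activity has a
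spectral gap, uniformly in the volume, for every stable and tempered pair potential.
The result is applied to the Lennard-Jones gas and to the Metropolis algorithm.

\vspace{1mm}
\noindent
{\it 2020 Math.\ Subj.\ Class.:} 82C22, 82B21, 60K35, 60G55
\end{abstract}

\maketitle

\section{Introduction}

Spatial birth-and-death processes were introduced in the 1970s \cite{Pre}. They are
the continuum counterpart of the Glauber dynamics of spin systems, and they underlie
Monte Carlo simulations in the grand-canonical ensemble \cite{GM}. A basic question
is whether a dilute gas relaxes to equilibrium at a rate that is independent of the
volume, that is, whether the generator has a uniform spectral gap.

The equilibrium theory of dilute gases needs only two hypotheses on the pair
potential: stability, and integrable decay. This goes back to Penrose and Ruelle
\cite{Pen,Rue}; see \cite{PU} for an abstract formulation and \cite{PY} for sharper
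bounds. The dynamical theory has remained more restrictive. Bertini, Cancrini, and
Cesi proved a uniform gap for nonnegative potentials of finite range \cite{BCC}.
Explicit bounds for nonnegative potentials followed \cite{Wu,KL,BCDP}, as well as the
decay of entropy \cite{DP}. Kondratiev, Kuna, and Ohlerich treated certain potentials
with a negative part \cite{KKO}. The range of activities has recently been much
enlarged in the repulsive case \cite{MP1,MP2,GJMPPS}, and the analyticity result of
\cite{MP1} has been extended to locally stable gases with a hard core \cite{He}.

Several methods are available: recursions on the volume, couplings, and identities of
Bochner type. They rely either on a positive definiteness property of the interaction,
or on a bound for the birth rate that is valid in all configurations. The latter is
known as local stability, and it is also the hypothesis of the usual algorithms for
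exact simulation \cite{KM}. It fails for the Lennard-Jones potential, since many
particles can be placed at the bottom of the well around a given point. Such
configurations are rare, but a spectral gap requires a fast escape from every set,
however small its probability.

In this article we prove the uniform gap at small activity for all stable and tempered
pair potentials. The range may be infinite, and we assume neither a hard core nor
superstability. To our knowledge the problem was open in this generality, and
also for the Lennard-Jones gas.

The main idea comes from cluster expansions. Stability implies that every
configuration contains a particle whose binding energy is bounded. Ruelle used this
fact in the Kirkwood-Salsburg equations \cite{Rue}. Poghosyan and Ueltschi turned it
into a recursion that removes one such particle at a time, and they obtained a tree
estimate for stable interactions \cite[Section 6]{PU}. We use the same recursion as a
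rule for dismantling a group of particles, with a random choice of the particle. It
reduces the dynamics of particles to a dynamics of polymers, and the polymers are
defined so as to be locally stable.

Section \ref{sec results} contains the setting and the theorems. The Lennard-Jones gas
is discussed in Section \ref{sec LJ} and the Metropolis algorithm in Section
\ref{sec Metropolis}. Polymers are constructed in Section \ref{sec polymers}. Two
estimates for Dirichlet forms are obtained in Section \ref{sec forms}, and they are
combined in Section \ref{sec proofs}.

\section{Poincar\'e inequalities}
\label{sec results}

A configuration is a finite set $X \subset \bbR^d$, and $|X|$ is its number of points.
We write $X \setminus x$ for $X \setminus \{x\}$. The pair potential is an even
measurable function $\phi : \bbR^d \to \bbR \cup \{+\infty\}$, which includes the
inverse temperature. For disjoint configurations $X,Y$ we set
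\[
H(X) = \sum_{\{x,x'\} \subset X} \phi(x-x'), \qquad
W(Y,X) = \sum_{y \in Y} \sum_{x \in X} \phi(y-x).
\]
Our first hypothesis is stability.

\begin{assumption}
\label{ass stable}
There exists $B \geq 0$ such that $H(X) \geq -B|X|$ for all $X$.
\end{assumption}

The second one concerns the decay at large distances.

\begin{assumption}
\label{ass tempered}
There exist $R>0$ and a nonincreasing function $\psi$ on $[R,\infty)$ such that
$|\phi(x)| \leq \psi(|x|)$ for $|x| > R$, and
\[
\psi(R) + R^{-d} \int_R^\infty \psi(r) \, r^{d-1} \dd r \leq 1.
\]
\end{assumption}

The bound by 1 only fixes the length $R$. If the integral is finite, it holds after
increasing $R$. In particular, Assumption \ref{ass tempered} is satisfied whenever
$|\phi(x)| = O(|x|^{-d-\epsilon})$ at infinity for some $\epsilon>0$.

Let $z>0$, and let $m$ be a measure on $\bbR^d$ with bounded support such that
$m(\dd x) \leq z \, \dd x$. The main example is $z$ times the Lebesgue measure on a
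bounded domain $\Lambda$. Other choices describe external fields that are bounded below.
We integrate over configurations according to
\[
\int \dd X \, F(X) = \sum_{n \geq 0} \frac1{n!} \int m(\dd x_1) \dots m(\dd x_n) \,
F(\{x_1,\dots,x_n\}).
\]
The Gibbs measure is $\mu(\dd X) = Z^{-1} \e{-H(X)} \dd X$, where $Z$ is the
normalization. Its expectation and variance are denoted $\bbE$ and $\Var$.

In the {\it Glauber dynamics}, each particle dies at rate 1 and a particle is born at
$x$ at rate $\e{-W(x,X)} m(\dd x)$. The measure $\mu$ is reversible and the Dirichlet
form is
\begin{equation}
\label{def E}
\caE(f) = \bbE \sum_{x \in X} \bigl( f(X) - f(X \setminus x) \bigr)^2.
\end{equation}
In the {\it Metropolis dynamics}, the death rate is $\min(1,\e{W(x,X \setminus x)})$
and the birth rate is $\min(1,\e{-W(x,X)}) \, m(\dd x)$. Its Dirichlet form is smaller:
\begin{equation}
\caE_{\rm M}(f) = \bbE \sum_{x \in X} \min\bigl( 1,\e{W(x,X \setminus x)} \bigr)
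\bigl( f(X) - f(X \setminus x) \bigr)^2.
\end{equation}
The spectral gap is the infimum of the ratio between the Dirichlet form and the
variance. Our small parameter is
\begin{equation}
\zeta = z R^d \e{2B}.
\end{equation}

\begin{theorem}[Spectral gap]
\label{thm gap}
There exist positive constants $\zeta_d$ and $C_d$, depending only on $d$, with
$C_d \sqrt{\zeta_d} \leq \frac12$ and with the following property. If Assumptions
\ref{ass stable} and \ref{ass tempered} hold and $\zeta \leq \zeta_d$, then for every
$m$ as above and every real $f \in L^2(\mu)$,
\begin{itemize}
\item[(a)] $\caE(f) \geq \bigl( 1 - C_d \sqrt\zeta \bigr) \Var(f)$;
\item[(b)] $\caE_{\rm M}(f) \geq C_d^{-1} \e{-2B} \Var(f)$.
\end{itemize}
\end{theorem}

The constant in (a) is sharp as $z \to 0$, because the gap is at most 1 when $m \neq 0$.
Indeed, let $f$ be the indicator that a small set is occupied, and let $p = \bbE f$.
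Then $\caE(f) \leq p$ and $\Var(f) = p(1-p)$, and $p>0$ can be made arbitrarily small.

The condition on $\zeta$ has the same form as the classical condition for the
Kirkwood-Salsburg equations. We have not optimized $\zeta_d$, and for nonnegative
potentials the works cited above allow larger activities.

It matters that the energy is a sum over pairs. Suppose instead that $H(X) = -B|X|$
when $|X|$ is a power of 2, and $H(X)=0$ otherwise, with $B>0$. This energy is stable.
For $n = 2^k$ large and $f = \one_{|X| \geq n-1}$ we have
\[
\caE(f) = (n-1) \, \mu(|X| = n-1), \qquad \Var(f) \geq \mu(\{\emptyset\}) \, \mu(|X|=n).
\]
The ratio is $O(n^2 \e{-Bn})$, so there is no gap at any activity.

We now turn to infinite volume. A function of locally finite configurations is
{\it local} if it depends only on the points in a bounded set. Let $\mu_k$ be the Gibbs
measures with activity $z$ in bounded domains that increase to $\bbR^d$. A probability
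measure $\mu_\infty$ is their {\it local limit} if $\int f \dd\mu_k \to \int f
\dd\mu_\infty$ for all bounded measurable local $f$.

\begin{theorem}[Infinite volume]
\label{thm infinite}
Under the hypotheses of Theorem \ref{thm gap}, inequality {\rm (a)} holds for any local
limit $\mu_\infty$ and for all bounded measurable local functions $f$.
\end{theorem}

The limit exists at small activity. Namely, if $z \e{2B+1} \int |\e{-\phi}-1| < 1$, the
$n$-point correlation functions are bounded by the $n$-th power of a constant and they
converge uniformly on compact sets \cite[Section 4.2]{Rue}. The equilibrium Glauber
dynamics in $\bbR^d$ is defined by closing the form \eqref{def E} on a class of bounded
local functions \cite{KL}. Theorem \ref{thm infinite} states that it converges
exponentially fast in $L^2(\mu_\infty)$.

\section{Lennard-Jones gas}
\label{sec LJ}

Let $d=3$ and
\[
\phi(x) = 4\beta\varepsilon \bigl[ (\sigma/|x|)^{12} - (\sigma/|x|)^6 \bigr].
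\]
This potential is stable \cite[Section 3.2]{Rue}. By scaling, Assumption
\ref{ass stable} holds with $B = \beta\varepsilon B_0$, where $B_0$ is a numerical
constant. It is not locally stable: with $n$ distinct points at distance
$2^{1/6}\sigma$ from $x$, we have $W(x,X) = -n\beta\varepsilon$ and $H(X) < \infty$.

For $R \geq \sigma$ we can take $\psi(r) = 4\beta\varepsilon (\sigma/r)^6$. The left
side in Assumption \ref{ass tempered} is then $\frac43 \psi(R)$, and we choose the
smallest $R$ that is allowed. Theorems \ref{thm gap} and \ref{thm infinite} apply, at
any temperature, as soon as
\begin{equation}
z \sigma^3 \leq \zeta_3 \e{-2\beta\varepsilon B_0}
\min\Bigl( 1, \sqrt{\tfrac3{16\beta\varepsilon}} \, \Bigr).
\end{equation}
The gap of the Glauber dynamics is then at least $\frac12$ in every domain.

There is also a consequence for equilibrium fluctuations. If $f$ changes by at most 1
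when a particle is removed, then $\Var(f) \leq 2 \, \bbE|X|$. No locality is required of
$f$. An example is the maximal number of disjoint pairs of particles at distance less
than a given length.

\section{Metropolis algorithm}
\label{sec Metropolis}

Let $m$ be $z$ times the Lebesgue measure on $\Lambda$. The Metropolis dynamics is
simulated as follows. Insertions are proposed at rate $z|\Lambda|$ at a uniform point,
and each particle is proposed for deletion at rate 1. A proposal that changes the energy
by $\Delta H$ is accepted with probability $\min(1,\e{-\Delta H})$. We start from the
empty configuration and we assume the hypotheses of Theorem \ref{thm gap}.

Let $P_t$ be the semigroup and $\gamma = C_d^{-1} \e{-2B}$. The total jump rate is at
most $z|\Lambda| + |X|$, which belongs to $L^2(\mu)$. For bounded $f$ we therefore have
$\frac{\dd}{\dd t} \Var(P_t f) = -2\caE_{\rm M}(P_t f)$, and Theorem \ref{thm gap} (b)
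gives $\Var(P_t f) \leq \e{-2\gamma t} \Var(f)$. The empty configuration has probability
$1/Z$, and $\log Z \leq z \e{B} |\Lambda|$ by stability. Taking indicator functions for
$f$, we obtain
\begin{equation}
\| P_t(\emptyset,\cdot) - \mu \|_{\rm TV} \leq
\tfrac12 \exp\bigl\{ \tfrac12 z \e{B} |\Lambda| - \gamma t \bigr\}.
\end{equation}

It remains to count the proposals. Since $\mu$ is invariant, $P_t(\emptyset,\cdot) \leq
Z\mu$ at all times. By Jensen's inequality the mean number of particles is at most
\[
\log \int \dd X \e{|X| - H(X)} \leq z \e{B+1} |\Lambda|.
\]
The mean number of proposals per unit time is thus $O(|\Lambda|)$. We conclude that the
algorithm samples $\mu$ within total variation distance $\epsilon$ after
$O\bigl( |\Lambda| (|\Lambda| + \log\frac1\epsilon) \bigr)$ proposals on average.

\section{Halos and polymers}
\label{sec polymers}

From now on we rescale lengths so that $R=1$ and $\zeta = z \e{2B}$. The letter $C$
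denotes constants that depend only on $d$, and $\zeta$ is assumed to be small in terms
of $d$.

We want to split a configuration into groups so that each particle has a bounded
interaction with all the other groups together. For this we surround each group by a
region whose volume is proportional to its number of particles. The construction is
related to the superstability estimates of Ruelle \cite{Rue2}, and to the contours of
Fr\"ohlich and Spencer \cite{FS}, whose mutual distances grow with their sizes.

Let $\bbB(x,r)$ be the closed ball with center $x$ and radius $r$. For a configuration
$c$ and $x \in c$, let
\begin{equation}
r_x(c) = \max\bigl\{ r \geq 0 : |c \cap \bbB(x,r)| \geq r^d \bigr\}.
\end{equation}
The maximum exists and $1 \leq r_x(c) \leq |c|^{1/d}$. The {\it halo} of $c$ is
\begin{equation}
h(c) = \bigcup_{x \in c} \bbB(x,r_x(c)).
\end{equation}
It is monotone: $c \subset c'$ implies $r_x(c) \leq r_x(c')$ for $x \in c$, and
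$h(c) \subset h(c')$. A {\it cell} is a closed unit cube with integer vertices.

\begin{lemma}
\label{lem halo}
Let $K = d \, 6^d$.
\begin{itemize}
\item[(a)] The halo $h(c)$ meets at most $C|c|$ cells.
\item[(b)] If $c_1,\dots,c_k$ have pairwise disjoint halos and $y$ lies in none of these
halos, then
\[
\sum_{i=1}^k \sum_{x \in c_i} |\phi(x-y)| \leq K.
\]
\end{itemize}
\end{lemma}

\begin{proof}
We use Vitali's lemma: any finite family of balls has a disjoint subfamily that covers
the whole family once the radii are tripled.

For (a), apply it to the balls that form $h(c)$. A selected ball of radius $s \geq 1$
contains at least $s^d$ points of $c$, so the selected radii satisfy
$\sum s^d \leq |c|$. Each tripled ball meets at most $C s^d$ cells.

For (b), fix $r \geq 1$ and let $S_i = c_i \cap \bbB(y,r)$. If $x \in S_i$, then
$r_x(c_i) < |x-y| \leq r$, so that $\bbB(x,r_x(c_i)) \subset \bbB(y,2r)$. Apply Vitali's
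lemma to these balls, separately for each $i$. By the maximality of $r_x(c_i)$, the
triple of a selected ball of radius $s$ contains fewer than $(3s)^d$ points of $c_i$.
The balls selected for different $i$ are disjoint, since the halos are. Comparing
volumes, we get
\[
\sum_i |S_i| \leq 3^d \sum s^d \leq (6r)^d.
\]
All points of $\bigcup_i c_i$ are at distance more than 1 from $y$, and we have just
seen that the $j$-th closest one is at distance at least $j^{1/d}/6$. The sum in (b) is
therefore at most
\[
\int_0^\infty \psi\bigl( \max(1, t^{1/d}/6) \bigr) \dd t
= 6^d \Bigl( \psi(1) + d \int_1^\infty \psi(r) r^{d-1} \dd r \Bigr) \leq K. \qedhere
\]
\end{proof}

A partition of a configuration is {\it admissible} if its blocks have pairwise disjoint
halos. A nonempty configuration is a {\it polymer} if it has no admissible partition
with more than one block. Single points are polymers.

\begin{lemma}
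\label{lem polymer}
\hfill
\begin{itemize}
\item[(a)] Every configuration $X$ has a unique admissible partition into polymers. We
denote it by $\caC(X)$, with $\caC(\emptyset) = \emptyset$.
\item[(b)] Let $c$ be a polymer and $y \in c$. The elements $c_1,\dots,c_s$ of
$\caC(c \setminus y)$ can be numbered so that the sets
\[
A_i = \{y\} \cup c_1 \cup \dots \cup c_i, \qquad 0 \leq i \leq s,
\]
are polymers, and $h(A_{i-1}) \cap h(c_i) \neq \emptyset$ for $1 \leq i \leq s$.
\end{itemize}
\end{lemma}

\begin{proof}
Take an admissible partition of $X$ with the largest number of blocks. Its blocks are
polymers; otherwise we could split one of them, and the result would be admissible by
monotonicity. Monotonicity also shows that an admissible partition of $X$ induces an
admissible partition of any subset. Hence {\it a polymer contained in $X$ lies in a
single block of any admissible partition of $X$}. Two admissible partitions into
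polymers thus refine each other, and (a) follows.

The statement in italics also implies that the union of two polymers with intersecting
halos is a polymer. Suppose now that $A_{i-1} \neq c$ has been constructed. The
remaining elements of $\caC(c \setminus y)$ have pairwise disjoint halos. One of these
halos must meet $h(A_{i-1})$, or else $c$ would have a nontrivial admissible partition.
We call this element $c_i$, and then $A_i$ is a polymer.
\end{proof}

When several choices of $c_i$ are possible, we take the one that contains the first
point in lexicographic order. All these constructions are then measurable. Let $\caP_n$
denote the set of polymers with $n$ points.

\begin{lemma}
\label{lem entropy}
For any configuration $Y$ and any measurable $g \geq 0$ on $\bbR^d$,
\begin{itemize}
\item[(a)] $\displaystyle \int_{\caP_n} \dd c \; \one_{h(c) \cap h(Y) \neq \emptyset}
\leq (Cz)^n |Y|$;
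\item[(b)] $\displaystyle \int_{\caP_n} \dd c \sum_{x \in c} g(x)
\leq (Cz)^n \int_{\bbR^d} g(x) \, \dd x$.
\end{itemize}
\end{lemma}

\begin{proof}
We may replace $m$ by $z$ times the Lebesgue measure on $\bbR^d$. The halo of a polymer
$c$ is connected, since otherwise its components would split $c$ in an admissible way.
The cells that meet $h(c)$ therefore form a connected set, where two cells are adjacent
if they intersect. This set has at most $C_1 n$ elements by Lemma \ref{lem halo} (a),
with $C_1$ depending only on $d$. There are at most $C^n$ such sets that contain a given
cell $Q$. The configurations of $n$ points inside one of them have measure at most
$(C_1 n z)^n / n!$. Hence
\begin{equation}
\label{one cell}
\int_{\caP_n} \dd c \; \one_{h(c) \cap Q \neq \emptyset} \leq (Cz)^n.
\end{equation}
We get (a) by summing over the cells that meet $h(Y)$. The left side of (b) is the
integral of $g$ against a translation invariant measure. By \eqref{one cell} this
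measure gives mass at most $n (Cz)^n$ to a cell, and (b) follows.
\end{proof}

\section{Estimates of Dirichlet forms}
\label{sec forms}

We introduce an auxiliary dynamics in which whole polymers are born and die. Its
Dirichlet form is
\begin{equation}
\caD(f) = \bbE \sum_{c \in \caC(X)} \bigl( f(X) - f(X \setminus c) \bigr)^2.
\end{equation}
Dynamics of this kind have been used for contour models \cite{FFG,CGGPSV}. We first
bound the variance by $\caD$, and then we bound $\caD$ by a form that involves single
particles. Both steps use the elementary identity
\begin{equation}
\label{sum integral}
\int \dd X \sum_{A \subset X} F(A, X \setminus A) = \int \dd Y \int \dd A \, F(A,Y),
\end{equation}
valid for measurable $F \geq 0$.

Let $b(c,X) = \e{-H(c) - W(c,X)}$ if $c$ is a polymer whose halo is disjoint from the
halos of all elements of $\caC(X)$, and let $b(c,X) = 0$ otherwise. By Lemma
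\ref{lem polymer} (a), for $c$ disjoint from $X$, the former case occurs exactly when
$c \in \caC(X \cup c)$. Then \eqref{sum integral} yields
\begin{equation}
\label{GNZ}
\bbE \sum_{c \in \caC(X)} F(c, X \setminus c) = \bbE \int \dd c \; b(c,X) F(c,X).
\end{equation}
Stability and Lemma \ref{lem halo} (b) give a bound that holds for all $X$:
\begin{equation}
\label{local stability}
b(c,X) \leq \e{(B+K)|c|}.
\end{equation}
This is the local stability of polymers. It allows us to use the Bochner method of
Bakry and \'Emery \cite{BE}, in the form developed for birth-and-death processes in
\cite{KL,BCDP,KKO}. We include the computation.

\begin{proposition}
\label{prop polymer gap}
For all bounded $f$, we have $\caD(f) \geq (1 - C\zeta) \Var(f)$.
\end{proposition}

\begin{proof}
Let $\nabla_c f(X) = f(X \cup c) - f(X)$ and
\[
Lf(X) = \sum_{c \in \caC(X)} \bigl( f(X \setminus c) - f(X) \bigr)
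+ \int \dd c \; b(c,X) \nabla_c f(X).
\]
By \eqref{GNZ},
\begin{equation}
\label{symmetry}
-\bbE [ f \, Lg ] = \bbE \int \dd c \; b(c,X) \, \nabla_c f \, \nabla_c g,
\end{equation}
and this equals $\caD(f)$ when $g=f$. The number of polymers in $\caC(X)$ is bounded,
because $m$ has bounded support and halos contain unit balls. The total birth rate is
bounded by \eqref{local stability}. So $L$ is a bounded self-adjoint operator on
$L^2(\mu)$, with a norm that may depend on $m$. If $\caD(f)=0$, an induction on the
number of polymers based on \eqref{GNZ} shows that $f = f(\emptyset)$ almost surely. The
kernel of $L$ thus consists of the constants. By the spectral theorem it suffices to
prove that, for bounded $f$,
\begin{equation}
\label{goal}
\bbE (Lf)^2 \geq (1 - C\zeta) \caD(f).
\end{equation}

Let $\Phi(c,c') = W(c,c')$ if the halos of $c$ and $c'$ are disjoint, and
$\Phi(c,c') = +\infty$ otherwise. We abbreviate $b = b(c,X)$ and $b' = b(c',X)$. If
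$b > 0$, then $\caC(X \cup c) = \caC(X) \cup \{c\}$ and
$b(c',X \cup c) = b' \e{-\Phi(c,c')}$. Consequently,
\begin{multline}
\label{commutator}
-\nabla_c Lf(X) = \nabla_c f(X)
+ \sum_{c' \in \caC(X)} \bigl( \nabla_c f(X) - \nabla_c f(X \setminus c') \bigr) \\
- \int \dd c' \, b' \e{-\Phi} \, \nabla_c \nabla_{c'} f(X)
+ \int \dd c' \, b' (1 - \e{-\Phi}) \nabla_{c'} f(X).
\end{multline}
We multiply by $b \, \nabla_c f(X)$, integrate over $c$, and take the expectation. The
left side becomes $\bbE (Lf)^2$ by \eqref{symmetry}. The first term on the right becomes
$\caD(f)$. Applying \eqref{GNZ} to the sum over $c'$, the second term becomes
\[
\bbE \iint \dd c \, \dd c' \; b b' \e{-\Phi}
\bigl( \nabla_c f + \nabla_c \nabla_{c'} f \bigr) \nabla_c \nabla_{c'} f.
\]
Its sum with the third term is
$\bbE \iint b b' \e{-\Phi} (\nabla_c \nabla_{c'} f)^2 \geq 0$. Hence
\begin{equation}
\label{Bochner}
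\bbE (Lf)^2 \geq \caD(f)
- \bbE \iint \dd c \, \dd c' \; b b' \, |1 - \e{-\Phi}| \, |\nabla_c f| \, |\nabla_{c'} f|.
\end{equation}

We use $2|uv| \leq \frac{|c'|}{|c|} u^2 + \frac{|c|}{|c'|} v^2$ and the symmetry between
$c$ and $c'$. Then \eqref{goal} follows from \eqref{Bochner} if, for every polymer $c$
and every $X$,
\begin{equation}
\label{Schur}
\int \dd c' \; b(c',X) \, |c'| \, |1 - \e{-\Phi(c,c')}| \leq C \zeta |c|.
\end{equation}
When the halos intersect, we have $|1 - \e{-\Phi}| = 1$ and we use Lemma
\ref{lem entropy} (a). When they are disjoint, $|\Phi| \leq K|c'|$ by Lemma
\ref{lem halo} (b), so that
\[
|1 - \e{-\Phi(c,c')}| \leq \e{K|c'|} \sum_{x' \in c'} g(x'), \qquad
g(x') = \sum_{x \in c} \psi(|x-x'|) \one_{|x-x'| > 1}.
\]
We have $\int g \leq C|c|$ and we use Lemma \ref{lem entropy} (b). Together with
\eqref{local stability}, this bounds the left side of \eqref{Schur} by
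\[
C |c| \sum_{n \geq 1} n \e{(B+2K)n} (Cz)^n \leq C \zeta |c|. \qedhere
\]
\end{proof}

We come to the second step, which is a comparison of Dirichlet forms by paths in the
spirit of \cite{DS}. Let $X$ have finite energy. For $y \in c \in \caC(X)$, let
\begin{equation}
p(y,X) = \frac{\e{W(y, c \setminus y)}}{\sum_{x \in c} \e{W(x, c \setminus x)}}.
\end{equation}
This is a probability distribution on each polymer, and it favors weakly bound
particles. It replaces the function $\iota$ of \cite{PU}, which selects one such
particle. We have $\sum_{x \in c} W(x, c \setminus x) = 2H(c) \geq -2B|c|$, so the
denominator is at least $|c| \e{-2B}$ by Jensen's inequality. Thus
\begin{equation}
\label{good particle}
p(y,X) \e{-W(y, c \setminus y)} \leq \frac{\e{2B}}{|c|}.
\end{equation}
The factor $1/|c|$ is gained by choosing the particle at random. It will compensate for
the volume of a halo. Let
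\begin{equation}
\caE_p(f) = \bbE \sum_{y \in X} p(y,X) \bigl( f(X) - f(X \setminus y) \bigr)^2.
\end{equation}

\begin{proposition}
\label{prop comparison}
For all bounded $f$, we have
$\caE_p(f)^{1/2} \geq \bigl( 1 - C\sqrt\zeta \bigr) \caD(f)^{1/2}$.
\end{proposition}

\begin{proof}
Let $y \in c \in \caC(X)$, and let $c_i$ and $A_i$ be as in Lemma \ref{lem polymer} (b).
We remove $c$ by removing first $y$, and then $c_1,\dots,c_s$ in this order:
\begin{equation}
\label{telescope}
f(X) - f(X \setminus c) = \bigl( f(X) - f(X \setminus y) \bigr) + \sum_{i=1}^s \delta_i,
\qquad \delta_i = f(X \setminus A_{i-1}) - f(X \setminus A_i).
\end{equation}
By monotonicity of the halos,
\begin{equation}
\label{intermediate}
\caC(X \setminus A_{i-1}) = \bigl( \caC(X) \setminus \{c\} \bigr) \cup \{c_i,\dots,c_s\}.
\end{equation}
Each $\delta_i$ therefore corresponds to a step of the polymer dynamics.

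We apply Minkowski's inequality to \eqref{telescope}, for the measure
$\bbE \sum_{c \in \caC(X)} \sum_{y \in c} p(y,X)$. Since $\sum_{y \in c} p(y,X) = 1$, we get
\begin{equation}
\label{Minkowski}
\caD(f)^{1/2} \leq \caE_p(f)^{1/2} + T^{1/2}, \qquad
T = \bbE \sum_{c \in \caC(X)} \sum_{y \in c} p(y,X) \Bigl( \sum_{i=1}^s \delta_i \Bigr)^2.
\end{equation}
As $\caD(f)$ is finite, it is enough to show that $T \leq C \zeta \caD(f)$.

By the Cauchy-Schwarz inequality, $(\sum_i \delta_i)^2 \leq 2 \sum_i i^2 \delta_i^2$, and
we have $i \leq |A_{i-1}|$. Let $\caS(X)$ be the set of all triples
$(y,A,c') = (y, A_{i-1}, c_i)$ that arise in this way from $X$. The triple determines
$c$ and $i$, so
\begin{equation}
\label{T bound}
T \leq \frac2Z \int \dd X \sum_{(y,A,c') \in \caS(X)} \e{-H(X)} p(y,X) \, |A|^2
\bigl( f(X \setminus A) - f(X \setminus (A \cup c')) \bigr)^2.
\end{equation}

Fix such a triple and let $Y = X \setminus A$. We have
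\[
H(X) - H(Y) = W(y, c \setminus y) + W(y, X \setminus c) + H(A \setminus y)
+ W(A \setminus y, Y).
\]
The first term on the right is controlled by \eqref{good particle}. The second one is at
least $-K$ by Lemma \ref{lem halo} (b), and the third one is at least $-B(|A|-1)$. For
the last term, note that each point of $A \setminus y$ belongs to some $c_j$ with
$j < i$. By \eqref{intermediate} it lies outside the halos of all elements of $\caC(Y)$.
The last term is therefore at least $-K(|A|-1)$. Since $|c| \geq |c'|$, we obtain
\begin{equation}
\label{weight}
\e{-H(X)} p(y,X) \leq \e{-H(Y)} \, \frac{\e{(2B+K)|A|}}{|c'|}.
\end{equation}

We insert \eqref{weight} into \eqref{T bound}. Of the conditions that define $\caS(X)$
we keep only the following: $A$ is a polymer, $y \in A$, $c' \in \caC(Y)$, and
$h(A) \cap h(c') \neq \emptyset$. The sum over $y$ gives a factor $|A|$. By
\eqref{sum integral},
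\[
T \leq 2 \int \mu(\dd Y) \sum_{c' \in \caC(Y)} \bigl( f(Y) - f(Y \setminus c') \bigr)^2
\sum_{n \geq 1} \frac{n^3 \e{(2B+K)n}}{|c'|}
\int_{\caP_n} \dd A \; \one_{h(A) \cap h(c') \neq \emptyset}.
\]
The last integral is at most $(Cz)^n |c'|$ by Lemma \ref{lem entropy} (a). The factors
$|c'|$ cancel, and the sum over $n$ is at most $C\zeta$. Thus $T \leq C\zeta \caD(f)$.
\end{proof}

\section{Proofs of the theorems}
\label{sec proofs}

\begin{proof}[Proof of Theorem \ref{thm gap}]
Truncating $f$ at levels $\pm M$ does not increase the Dirichlet forms, and the variance
converges as $M \to \infty$. We may thus suppose that $f$ is bounded. Propositions
\ref{prop polymer gap} and \ref{prop comparison} give
\begin{equation}
\label{main}
\caE_p(f) \geq \bigl( 1 - C\sqrt\zeta \bigr) \Var(f).
\end{equation}
Since $p \leq 1$, we have $\caE \geq \caE_p$, and this proves (a).

For $y \in c \in \caC(X)$, Lemma \ref{lem halo} (b) shows that
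$W(y, c \setminus y) \leq W(y, X \setminus y) + K$. Together with \eqref{good particle}
and $p \leq 1$, this gives
\[
p(y,X) \leq \e{2B+K} \min\bigl( 1, \e{W(y, X \setminus y)} \bigr).
\]
Then $\caE_p \leq \e{2B+K} \caE_{\rm M}$, and (b) follows from \eqref{main}. We fix
$C_d$ large enough for both claims, and then $\zeta_d$ small enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm infinite}]
Let $f$ depend only on the points in a bounded measurable set $V$, and let
$N = |X \cap V|$. We first bound the second moment of $N$ under $\mu_k$. We have
$N \leq \sum_{c \in \caC(X)} u(c)$ with $u(c) = |c| \, \one_{c \cap V \neq \emptyset}$.
Using \eqref{GNZ} twice, and then \eqref{local stability}, we get
\[
\int N^2 \dd\mu_k \leq I_2 + I_1^2, \qquad
I_j = \sum_{n \geq 1} \e{(B+K)n} \int_{\caP_n} \dd c \; u(c)^j.
\]
Lemma \ref{lem entropy} (b) with $g = \one_V$ shows that $I_1$ and $I_2$ are bounded
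uniformly in $k$.

Let $\Gamma(X) = \sum_{x \in X} (f(X) - f(X \setminus x))^2$. This is a local function
and $\Gamma \leq 4 \|f\|_\infty^2 N$. By Theorem \ref{thm gap} (a), for any $M>0$,
\[
\bigl( 1 - C_d \sqrt\zeta \bigr) \Var_{\mu_k}(f) \leq
\int \Gamma \, \one_{N \leq M} \, \dd\mu_k + \frac{4 \|f\|_\infty^2}M \int N^2 \dd\mu_k.
\]
The functions $f$, $f^2$, and $\Gamma \one_{N \leq M}$ are bounded and local. The theorem
follows by letting $k \to \infty$, and then $M \to \infty$.
\end{proof}

\end{document}
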